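\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\bD}{\mathbb D}
\newcommand{\bB}{\mathbb B}
\newcommand{\bT}{\mathbb T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ddb}{\partial_z\partial_{\overline w}}
\newcommand{\mcc}{M\textsuperscript{c}Carthy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

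\title[Finite embedding dimension]{Weighted Dirichlet spaces of finite embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartz proved that no map of the disc into a finite-dimensional ball induces a surjection from the multiplier algebra of the Drury--Arveson space onto that of the Dirichlet space. We determine exactly which Dirichlet spaces with superharmonic weight admit such a map: the squares of the dyadic averages of the weight have to satisfy a packing condition. If the condition holds, then the Hilbert space itself embeds with distortion arbitrarily close to $1$. If it fails, as it does for every harmonic weight, then even a uniformly dense range is impossible. In two or more variables, we show that the Drury--Arveson space is, up to renorming, the only unitarily invariant complete Pick space with unbounded kernel that admits such a map.
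\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\omega$ be a positive superharmonic function on the unit disc $\bD$. The weighted Dirichlet space $\cD_\omega$ consists of the functions $f\in H^2$ for which
\[
 \|f\|^2=\|f\|_{H^2}^2+\int_\bD|f'|^2\omega\,dA
\]
is finite, where $A$ is area measure with $A(\bD)=1$. The weight $\omega=1$ gives the classical Dirichlet space $\cD$, and harmonic weights give the spaces $D(\mu)$ of Richter \cite{Richter91}. The general class goes back to Aleman \cite{Aleman93}; see \cite{BEEH26} for a recent study.

Shimorin \cite{Shimorin02} proved that every $\cD_\omega$ is a normalized complete Pick space. By the work of Agler and \mcc\ \cite{AM00}, this amounts to saying that its reproducing kernel has the form
\begin{equation}\label{eqn:AM}
 k(z,w)=\frac1{1-\langle\beta(z),\beta(w)\rangle},
\end{equation}
where $\beta$ maps $\bD$ into the unit ball $\bB_\infty$ of $\ell^2$ and $\beta(0)=0$. Thus $\cD_\omega$ is a quotient of the Drury--Arveson space $H^2_\infty$. Here $H^2_d$ denotes the space on the unit ball $\bB_d$ with kernel $1/(1-\langle z,w\rangle)$. We are concerned with the question of when finitely many variables suffice.

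Let $\cH$ be a Hilbert space of holomorphic functions on $\bB_m$ and let $d\in\bN$. We say that $b:\bB_m\to\bB_d$ \emph{induces a homomorphism} if
\[
 \Phi_b:\Mult(H^2_d)\to\Mult(\cH),\quad \psi\mapsto\psi\circ b,
\]
is well defined. In this case $b$ is holomorphic, and $\Phi_b$ is bounded by the closed graph theorem. We call $b$ \emph{inner} if its radial limits have norm $1$ almost everywhere.

For $\cD$, the identity \eqref{eqn:AM} requires infinitely many variables, by results of Rochberg \cite{Rochberg17} and Hartz \cite[Corollary 11.9]{Hartz17}. Answering a question of Salomon and Shalit \cite{SS16}, Hartz \cite[Theorem 1.1]{Hartz22} went on to prove that for $\cD$, no $\Phi_b$ with $d<\infty$ is surjective. His obstruction is the failure of bi-Lipschitz embeddability for the metric
\[
 \delta_\cH(z,w)=\Big(1-\frac{|k(z,w)|^2}{k(z,z)k(w,w)}\Big)^{1/2}.
\]
He pointed out that this obstruction disappears for the spaces $\cD_a$ with kernel $(1-z\overline w)^{-a}$, $0<a<1$, and asked what happens for them \cite[Question 3.12]{Hartz22}. Mironov \cite{Mironov24} showed that these Hilbert spaces do not arise from discs in a finite-dimensional ball that are attached to the sphere and $C^2$ up to the boundary.

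\subsection{Main result}
We solve the problem for all superharmonic weights. No symmetry or regularity is assumed. For a dyadic arc $I\subset\bT$ of normalized length $|I|$, let
\[
 Q_I=\{r\zeta:\zeta\in I,\ |I|/2<1-r\le|I|\},\qquad
 \omega_I=\frac1{A(Q_I)}\int_{Q_I}\omega\,dA .
\]
For kernels, $k_1\preceq k_2$ means that $k_2-k_1$ is positive semi-definite.

\begin{theorem}\label{T:main}
Let $\omega$ be a positive superharmonic function on $\bD$ and let $k$ be the reproducing kernel of $\cH=\cD_\omega$. The following are equivalent.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item For every $\varepsilon\in(0,1)$, there are $d\in\bN$ and $b:\bD\to\bB_d$ with
\[
 (1-\varepsilon)k(z,w)\preceq\frac1{1-\langle b(z),b(w)\rangle}\preceq(1+\varepsilon)k(z,w).
\]
\item For some $d\in\bN$, a map into $\bB_d$ induces a surjective homomorphism $\Mult(H^2_d)\to\Mult(\cH)$.
\item For some $d\in\bN$, a map into $\bB_d$ induces a homomorphism whose range is dense in $\Mult(\cH)$ for the supremum norm.
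\item For some $d\in\bN$, an inner map into $\bB_d$ induces a homomorphism.
\item $\displaystyle\sup_{w\in\bD}\int_\bD\big(1-\delta_\cH(z,w)^2\big)^2\frac{dA(z)}{(1-|z|^2)^2}<\infty$.
\item There is a constant $C$ such that for every dyadic arc $I$,
\[
 \sum_{J\subset I}\omega_J^2\le C\,\omega_I^2,
\]
where the sum runs over all dyadic subarcs of $I$.
\end{enumerate}
\end{theorem}

So either $\cD_\omega$ embeds almost isometrically in finitely many variables, or it fails to embed in a very strong sense. Part (a) of the next result strengthens Hartz's theorem already for $\omega=1$. Part (b) shows that the behavior of the weight at a single boundary point can decide the answer.

\begin{corollary}\label{cor:examples}\leavevmode
\begin{enumerate}[label=\normalfont{(\alph*)},wide]
\item Let $\omega$ be positive and harmonic, and suppose that $b:\bD\to\bB_d$, $d\in\bN$, induces a homomorphism into $\Mult(\cD_\omega)$. Then $\|b\|<1$ on a subset of $\bT$ of positive measure, and the range of $\Phi_b$ is not dense for the supremum norm.
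\item Let $\omega(z)=(1-|z|^2)^a|1-z|^{-s}$ with $0<a\le1$ and $0\le s\le2a$. Then the conditions of Theorem \ref{T:main} hold if and only if $a>\max(\frac12,s)$.
\end{enumerate}
\end{corollary}

The proof has two halves. For necessity, we use that $1-\|b\|^2$ is a Green potential when $b$ is inner. Finiteness of $d$ bounds the mutual energy of this potential and of $1/k(z,z)$. We then compare the two functions by a random selection of points in the dyadic tree. This step uses flows and second moments, as in the theory of capacity on trees \cite{Lyons90}.

For sufficiency, we compress the map $\beta$ of \eqref{eqn:AM} to finitely many dimensions on large hyperbolic pieces of the disc, glue the pieces, and restore holomorphy with a Bergman projection. Gluing local embeddings while reusing coordinates on distant pieces is an idea from metric geometry; see Assouad \cite{Assouad83} and Gottlieb and Krauthgamer \cite{GK15}.

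\subsection{Unitarily invariant spaces}
The other standard family containing $\cD$ consists of the complete Pick spaces on $\bB_m$, $m\in\bN$, with kernel
\begin{equation}\label{eqn:invariant}
 k(z,w)=\sum_{n=0}^\infty a_n\langle z,w\rangle^n,\qquad a_0=1,\quad a_1>0,\quad\sum_{n=0}^\infty a_n=\infty .
\end{equation}

\begin{theorem}\label{T:invariant}
Let $\cH$ be a complete Pick space on $\bB_m$ with kernel \eqref{eqn:invariant}.
\begin{enumerate}[label=\normalfont{(\alph*)},wide]
\item If $m\ge2$, then each of the conditions {\normalfont(ii), (iii), (iv)} of Theorem \ref{T:main} holds if and only if $\cH=H^2_m$ with equivalent norms.
\item If $m=1$ and $(a_n)$ is non-increasing, then each of the conditions {\normalfont(i)--(v)} holds if and only if there are $\alpha>\frac12$ and $c>0$ with
\begin{equation}\label{eqn:index}
 \frac{k(s,s)}{k(r,r)}\ge c\Big(\frac{1-r}{1-s}\Big)^\alpha\qquad(0\le r\le s<1).
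\end{equation}
\end{enumerate}
\end{theorem}

The conclusion $\cH=H^2_m$ in part (a) was obtained in \cite[Corollary 11.9]{Hartz17} under the assumption that \eqref{eqn:AM} holds exactly in finitely many variables. As a special case of part (b), the question in \cite{Hartz22} about $\cD_a$ has a positive answer precisely when $a>\frac12$. We do not determine the least possible $d$ in these theorems.

\subsection{Reader's guide}
Section \ref{sec:prelim} contains estimates for a class of kernels that covers both Theorem \ref{T:main} and Theorem \ref{T:invariant} (b). Theorem \ref{T:main} and its corollary are proved in Section \ref{sec:proof}, and Theorem \ref{T:invariant} in Section \ref{sec:invariant}.

\section{Preliminaries about kernels}\label{sec:prelim}

\subsection{Dyadic geometry}
We write $y(z)=1-|z|^2$ and $d\lambda=y^{-2}dA$, and $d_\bD$ denotes the hyperbolic distance. The symbols $\lesssim$ and $\approx$ indicate inequalities up to constants that do not depend on the points, arcs and functions involved.

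The letters $I,J,K$ always denote dyadic arcs. The parent of $J$ is $\widehat J$, and $\ch_n(I)$ is the set of $J\subset I$ with $|J|=2^{-n}|I|$. Let $z_I=(1-|I|)\zeta_I\in Q_I$, where $\zeta_I$ is the midpoint of $I$; thus $z_\bT=0$. The sets $Q_I$ partition $\bD$, have uniformly bounded hyperbolic diameter, and satisfy $\lambda(Q_I)\approx1$. Let $U_J$ be the hyperbolic disc around $z_J$ whose radius is a sufficiently large absolute constant. These discs have bounded overlap, and for holomorphic $f$,
\begin{equation}\label{eqn:local}
 |f(z_J)-f(z_{\widehat J})|^2+A(Q_J)\sup_{Q_J}|f'|^2\lesssim\int_{U_J}|f'|^2\,dA ,
\end{equation}
the first term being omitted if $J=\bT$.

Let $S_K$ be the union of all $Q_J$ such that $J$ is contained in $K$ or in an adjacent dyadic arc of length $|K|$. For $z\in Q_I$ and $w\in\bD$, let $K(z,w)$ be the smallest $K\supset I$ with $w\in S_K$. Minimality shows that $|1-z\overline w|\approx|K(z,w)|$.

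\subsection{Some multipliers}
For $x\in\bB_d$, $d\le\infty$, let $\varphi_x$ be the involutive automorphism of $\bB_d$ that exchanges $0$ and $x$. It satisfies
\begin{equation}\label{eqn:auto}
 1-\langle\varphi_x(z),\varphi_x(w)\rangle=\frac{(1-\|x\|^2)(1-\langle z,w\rangle)}{(1-\langle z,x\rangle)(1-\langle x,w\rangle)};
\end{equation}
see \cite[Theorem 2.2.2]{Rudin80}. Consequently, composition with $\varphi_x$ is an isometry of $\Mult(H^2_d)$.

If $k$ has the form \eqref{eqn:AM}, then $\langle\beta(\cdot),v\rangle$ is a multiplier of norm at most $\|v\|$. Moreover, if $\psi$ is a contractive multiplier with values in $\bD$ and $h\in H^\infty$, then $\|h\circ\psi\|_{\Mult}\le\|h\|_\infty$ by von Neumann's inequality.

\begin{lemma}\label{lem:power}
Let $k$ be a normalized complete Pick kernel, let $t_j\ge0$ be summable and let $F=1+\sum_jt_jk(\cdot,x_j)$. Then each term has non-negative real part, and $F^i=\exp(i\log F)$ is a multiplier with $\|F^i\|_{\Mult}\le e^{\pi/2}$ and $|F^i|\ge e^{-\pi/2}$.
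\end{lemma}

\begin{proof}
Multiplication by $k(\cdot,x)$ has the form $(1-T)^{-1}$ with $\|T\|<1$, so it has positive real part. If the sum is finite, it follows that $(F-1)/(F+1)$ is a contractive multiplier. Since $e^{-\pi/2}\le|\zeta^i|\le e^{\pi/2}$ in the right half plane, von Neumann's inequality applies. The general case follows by taking pointwise limits, as $|k(z,x)|\le2k(z,z)$.
\end{proof}

\subsection{Admissible spaces}
We call a space $\cH$ of holomorphic functions on $\bD$ \emph{admissible} if its kernel has the form \eqref{eqn:AM} with $\beta(0)=0$ and if, in addition, $1-(1-z\overline w)k(z,w)\succeq0$. The last condition says that the backward shift $Lf=(f-f(0))/z$ is contractive on $\{f\in\cH:f(0)=0\}$; compare \cite{AM19}.

Every $\cD_\omega$ is admissible. Indeed, by \cite{RS91} and \cite[Chapter IV]{Aleman93}, there is a positive measure $\mu$ on $\overline\bD$ such that
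\[
 \int_\bD|f'|^2\omega\,dA=\int_{\overline\bD}\Big\|\frac{f-f(\zeta)}{z-\zeta}\Big\|_{H^2}^2\,d\mu(\zeta)\qquad(f\in H^2).
\]
If $f=f(\zeta)+(z-\zeta)g$, then $Lf=g(0)+(z-\zeta)Lg$, and hence $\|Lf\|\le\|f\|$.

For an admissible space, we put
\[
 u=\frac1k,\qquad p(z)=u(z,z),\qquad p(I)=p(z_I),
\]
and
\[
 p_w(z)=1-\delta_\cH(z,w)^2=\frac{p(z)p(w)}{|u(z,w)|^2}.
\]
By \eqref{eqn:auto}, $p_w=1-\|\varphi_{\beta(w)}\circ\beta\|^2$, so $p_w$ is superharmonic. Admissibility provides a second holomorphic map $\beta^*:\bD\to\bB_\infty$ such that $u^*(z,w)=1-\langle\beta^*(z),\beta^*(w)\rangle$ satisfies
\begin{equation}\label{eqn:factor}
 u(z,w)\,u^*(z,w)=1-z\overline w .
\end{equation}
The next two lemmas are consequences of this factorization.

\begin{lemma}\label{lem:kernel}
Let $\cH$ be admissible. If $|1-z\overline\xi|\le R\,y(\xi)$ and $|1-w\overline\xi|\le R\,y(\xi)$, then
\[
 \frac{|1-z\overline w|}{8R\,y(\xi)}\,p(\xi)\le|u(z,w)|\le8R\,p(\xi).
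\]
\end{lemma}

\begin{proof}
We have $|u^*(z,\xi)|\ge1-\|\beta^*(\xi)\|\ge\frac12u^*(\xi,\xi)$, so \eqref{eqn:factor} gives $|u(z,\xi)|\le2Rp(\xi)$. The same holds for $w$. Since $|1-\langle x,x'\rangle|^{1/2}$ satisfies the triangle inequality on the ball \cite[Proposition 5.1.2]{Rudin80}, the upper bound follows. Exchanging the roles of $u$ and $u^*$, we get $|u^*(z,w)|\le8R\,y(\xi)/p(\xi)$, which is the lower bound.
\end{proof}

In particular, the values of $p$ at points of bounded hyperbolic distance are comparable, and with absolute constants,
\begin{align}
 |u(z,w)|&\lesssim p(K)&&(z,w\in S_K),\label{eqn:K1}\\
 |u(z,w)|&\approx p(K(z,w))&&(z,w\in\bD),\label{eqn:K2}\\
 p_{z_I}(z)&\approx p(J)/p(I)\lesssim1&&(J\subset I,\ z\in U_J).\label{eqn:K3}
\end{align}

\begin{lemma}\label{lem:gradient}
Let $\cH$ be admissible. For $f\in\cH$, $\psi\in\Mult(\cH)$ and $w\in\bD$,
\[
 \int_\bD|f'|^2p\,dA\le2\|f\|^2\quad\text{and}\quad\int_\bD|\psi'|^2p_w\,dA\le8\|\psi\|^2_{\Mult(\cH)} .
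\]
\end{lemma}

\begin{proof}
The kernel $\log(1/u^*)=\sum_{n\ge1}\langle\beta^*(z),\beta^*(w)\rangle^n/n$ is positive semi-definite, and $\ddb$ preserves this property. Hence \eqref{eqn:factor} shows that $\ddb\log k\preceq(1-z\overline w)^{-2}$. If $\|f\|\le1$, then differentiation of \eqref{eqn:AM} and the Schur product theorem yield
\[
 f'(z)\overline{f'(w)}\preceq\ddb k=2k\,\ddb\log k-k^2\langle\beta'(z),\beta'(w)\rangle\preceq\frac{2k(z,w)}{(1-z\overline w)^2}.
\]
The space of a product of two kernels is the restriction of the tensor product to the diagonal. So there is a holomorphic $F:\bD\to\cH$ with $\int\|F\|^2dA\le2$ and $f'(z)=F(z)(z)$. As $|F(z)(z)|^2p(z)\le\|F(z)\|^2$, the first inequality follows.

For the second one, let $e$ be the normalized kernel function at $w$. Then $p_w=|e|^2p$ and $\psi'e=(\psi e)'-\psi e'$, so it suffices to apply the first inequality to $\psi e$ and to $e$.
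\end{proof}

\subsection{The packing condition}
The central condition of this paper is
\begin{equation}\label{eqn:P}\tag{P}
 \sum_{J\subset I}p(J)^2\le C\,p(I)^2\quad\text{for all }I .
\end{equation}
It improves itself. If $\sigma_n$ is the part of the sum with $|J|\le2^{-n}|I|$, then applying \eqref{eqn:P} to the arcs in $\ch_n(I)$ gives $\sigma_n\le C(\sigma_n-\sigma_{n+1})$. Hence, with $\theta=1-1/C$,
\begin{equation}\label{eqn:decay}
 \sum_{J\in\ch_n(I)}p(J)^2\le C\theta^np(I)^2 .
\end{equation}

\begin{lemma}\label{lem:schur}
For an admissible space, \eqref{eqn:P} is equivalent to condition {\normalfont(v)} of Theorem \ref{T:main}. If it holds, then for some $\tau\in(0,\frac12)$, the integral operator with kernel $p_w(z)^{1-\tau}$ is bounded on $L^2(\lambda)$.
\end{lemma}

\begin{proof}
Condition (v) says that $\sup_w\int p_w^2\,d\lambda<\infty$, so it implies \eqref{eqn:P} by \eqref{eqn:K3}. Conversely, assume \eqref{eqn:P} and let $z\in Q_I$. Splitting the disc according to the value of $K(z,w)$, we obtain from \eqref{eqn:K2} and \eqref{eqn:decay} that
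\[
 \int p_z^2\,d\lambda\lesssim\sum_{K\supset I}\frac{p(I)^2}{p(K)^4}\int_{S_K}p^2\,d\lambda\lesssim\sum_{K\supset I}\frac{p(I)^2}{p(K)^2}\lesssim1 .
\]

There is $c>0$ with $p(J)\ge c^np(K)$ for all $J\in\ch_n(K)$. Choose $\tau\in(0,\frac12)$ with $\theta\,2^\tau c^{-2\tau}<1$. Then \eqref{eqn:decay} gives $\int_{S_K}p^{2-2\tau}y^{-\tau}d\lambda\lesssim p(K)^{2-2\tau}|K|^{-\tau}$. For $H=p^{1-\tau}y^{-\tau}$, the same splitting yields
\[
 \int p_w(z)^{1-\tau}H(w)\,d\lambda(w)\lesssim p(z)^{1-\tau}\sum_{K\supset I}|K|^{-\tau}\lesssim H(z).
\]
The kernel is symmetric, so Schur's test applies.
\end{proof}

We now translate \eqref{eqn:P} into a condition on the weight. The diagonal of the kernel has been estimated in detail, for instance in \cite{EEK19} for harmonic weights; we need only a simple comparison.

\begin{lemma}\label{lem:weight}
For $\cH=\cD_\omega$, condition \eqref{eqn:P} is equivalent to condition {\normalfont(vi)} of Theorem \ref{T:main}. If it holds, then
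\begin{equation}\label{eqn:N}\tag{N}
 \|f\|_\cH^2\lesssim\int_\bD|f'|^2p\,dA\quad\text{for all holomorphic $f$ with $f(0)=0$,}
\end{equation}
where $\|f\|_\cH=\infty$ if $f\notin\cH$.
\end{lemma}

\begin{proof}
The minimum principle gives $\omega\gtrsim y$, so $\|f\|^2\approx\int|f'|^2\omega\,dA$ if $f(0)=0$. Since $\omega\circ\varphi_w$ is superharmonic,
\begin{equation}\label{eqn:berezin}
 \int_\bD|\varphi_w'|^2\omega\,dA\le\omega(w).
\end{equation}
It follows that $\omega_J\lesssim\omega(w)$ for $w\in U_J$, and hence that $\omega_J\approx\omega_{\widehat J}$. Evaluating $\varphi_w-w$ at $w$, we also see from \eqref{eqn:berezin} that $|w|^2p(w)\lesssim\omega(w)$. Therefore $p(J)\lesssim\omega_J$. In the other direction, \eqref{eqn:local} shows that $|f(z_J)-f(z_{\widehat J})|^2\lesssim\|f\|^2/\omega_J$, and so
\begin{equation}\label{eqn:step}
 p(J)^{-1/2}\le p(\widehat J)^{-1/2}+C'\omega_J^{-1/2}.
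\end{equation}

If (vi) holds, then the numbers $\omega_J$ satisfy the analogue of \eqref{eqn:decay}. Summing \eqref{eqn:step} over the ancestors of $J$ then gives $p(J)^{-1/2}\lesssim\omega_J^{-1/2}$. If instead \eqref{eqn:P} holds, fix $n$ so that $p(J)\le p(I)/4$ whenever $J\in\ch_n(I)$. Using \eqref{eqn:step} $n$ times, we find that $\frac12p(J)^{-1/2}\lesssim\omega_J^{-1/2}$ for all but finitely many $J$. In either case $p(J)\approx\omega_J$, which proves the equivalence. Finally, by \eqref{eqn:local},
\[
 \int_\bD|f'|^2\omega\,dA\lesssim\sum_J\omega_J\int_{U_J}|f'|^2dA\lesssim\int_\bD|f'|^2p\,dA .\qedhere
\]
\end{proof}

\section{Proof of main result}\label{sec:proof}

\subsection{From dense range to inner maps}

\begin{lemma}\label{lem:inner}
Let $\cH$ be either $\cD_\omega$ or a complete Pick space with kernel \eqref{eqn:invariant}. If $d\in\bN$ and the range of $\Phi_b$ is dense in $\Mult(\cH)$ for the supremum norm, then $b$ is inner.
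\end{lemma}

\begin{proof}
We first check that $k(r\zeta,r\zeta)\to\infty$ as $r\to1$ for almost every $\zeta$. This is clear for \eqref{eqn:invariant}. In $\cD_\omega$ we have $\|z^n\|^2\lesssim n+1$, because $\omega$ is integrable and its circular means decrease. So for $f(z)=\sum_{n\ge2}z^n/(n\log n)$,
\[
 \int_\bT\|f(\overline\zeta\,\cdot)\|^2\frac{|d\zeta|}{2\pi}=\sum_{n\ge2}\frac{\|z^n\|^2}{n^2\log^2n}<\infty .
\]
Since $f(r)\to\infty$, the assertion follows.

Fix such a $\zeta$, choose $r_j$ with $k(r_j\zeta,r_j\zeta)\ge4^j$ and let $F=1+\sum_j2^{-j}k(\cdot,r_j\zeta)$. Then $\log|F(r\zeta)|$ is continuous and unbounded, and it is an argument of $F^i(r\zeta)$. By Lemma \ref{lem:power}, $F^i$ is a multiplier without a radial limit at $\zeta$. If $b$ had a radial limit in the open ball at $\zeta$, then every function in the uniform closure of the range of $\Phi_b$ would have a radial limit there. Thus $b$ is inner.
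\end{proof}

\subsection{An energy estimate}\label{ss:energy}
In this subsection and the next, $\cH$ is admissible, $d\in\bN$, and $b:\bD\to\bB_d$ is an inner map that induces a homomorphism of norm $M$. Constants may depend on $d$ and $M$. For $w\in\bD$, let
\[
 b_w=\varphi_{b(w)}\circ b,\qquad q_w=1-\|b_w\|^2 .
\]
Then $b_w$ is inner, vanishes at $w$, and also induces a homomorphism of norm $M$. By the Schwarz--Pick lemma, the values of $q_w$ at points of bounded hyperbolic distance are comparable.

Let $G(z,\xi)=-\log|\varphi_z(\xi)|^2$ be the Green function. For $g\in H^2$ with values in a Hilbert space, the Littlewood--Paley identity reads
\begin{equation}\label{eqn:LP}
 \cG g(z):=\int_\bD G(z,\xi)\|g'(\xi)\|^2\,dA(\xi)=P[\|g\|^2](z)-\|g(z)\|^2,
\end{equation}
where $P$ is the Poisson integral. In particular, $q_w=\cG b_w$. The following lemma is where the finiteness of $d$ enters.

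\begin{lemma}\label{lem:energy}
For all $w\in\bD$, we have $\int_\bD\min(p_w,q_w)^2\,d\lambda\lesssim dM^2$.
\end{lemma}

\begin{proof}
The function $h=\min(p_w,q_w)$ is positive and superharmonic, and it is dominated by the Green potential $q_w$. Hence it is the Green potential of a positive measure $\nu$. By the symmetry of $G$, and by Lemma \ref{lem:gradient} applied to the $d$ components of $b_w$,
\[
 \int h\,d\nu\le\int q_w\,d\nu=\int h\,\|b_w'\|^2dA\le\int p_w\|b_w'\|^2dA\le8dM^2 .
\]
A Green potential of finite energy belongs to $W_0^{1,2}(\bD)$, and $\int|\nabla h|^2dA=4\int h\,d\nu$. Hardy's inequality $\int h^2d\lambda\lesssim\int|\nabla h|^2dA$ finishes the proof.
\end{proof}

As a first consequence, $p$ has to decay geometrically along every radius. This alone excludes the classical Dirichlet space.

\begin{lemma}\label{lem:rays}
There is $\rho<1$ such that $p(J)\lesssim\rho^np(I)$ whenever $J\in\ch_n(I)$.
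\end{lemma}

\begin{proof}
In view of \eqref{eqn:K3}, it suffices to bound the $n$ for which there exist $I$ and $J\in\ch_n(I)$ with $p(J)>p(I)/2$. Given such arcs, let $w=z_I$ and let $\Gamma$ be the union of the $Q_K$ with $J\subset K\subset I$. Then $\Gamma$ is connected and $\lambda(\Gamma)\approx n+1$. Since $p(K)\gtrsim p(J)$ for these $K$, \eqref{eqn:K3} shows that $p_w\ge c_0$ on $\Gamma$ for an absolute constant $c_0>0$. By Lemma \ref{lem:energy}, it remains to show that $q_w\gtrsim1$ on $\Gamma$.

Suppose that $z\in\Gamma$ and $\|b_w(z)\|\ge1-2^{-N}$ with $N\in\bN$. Let $\psi=\langle b_w(\cdot),v\rangle$, where $v=b_w(z)/\|b_w(z)\|$. As $\psi(w)=0$, there are $\xi_1,\dots,\xi_N\in\Gamma$ with $|\psi(\xi_j)|=1-2^{-j}$. The points $\psi(\xi_j)$ are interpolating for $H^\infty$ with an absolute constant $C_0$; see \cite[Chapter VII]{Garnett07}. Thus for any signs $\epsilon_j$, there is $\chi\in\Mult(\cH)$ of norm at most $C_0M$ with $\chi(\xi_j)=\epsilon_j$.

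Let $e$ be the normalized kernel function at $w$, and let $e_j$ be the multiple of $k(\cdot,\xi_j)$ of norm one with $\langle e_j,e\rangle=p_w(\xi_j)^{1/2}$. Choose the signs so that $\|\sum\epsilon_je_j\|^2\le N$. Then
\[
 N\sqrt{c_0}\le\Big\|\sum_je_j\Big\|=\Big\|M_\chi^*\sum_j\epsilon_je_j\Big\|\le C_0M\sqrt N .
\]
So $N\le C_0^2M^2/c_0$, which gives the required lower bound for $q_w$.
\end{proof}

\subsection{Necessity of the packing condition}
Lemma \ref{lem:energy} controls the sum in \eqref{eqn:P} as long as $q_w$ is not much smaller than $p_w$. We show that the remaining arcs can be covered efficiently.

\begin{proposition}\label{prop:necessity}
Let $\cH$ be admissible. If an inner map into $\bB_d$, $d\in\bN$, induces a homomorphism, then \eqref{eqn:P} holds.
\end{proposition}

\begin{proof}
Fix $I$, let $w=z_I$, and for $J\subset I$ write $P_J=p(J)/p(I)$ and $q_J=q_w(z_J)$. Thus $P_I=q_I=1$. Let $\eta\in(0,1)$, let $\cB$ be the family of maximal arcs $J\subset I$ with $q_J<\eta P_J$, and let $\mathcal T$ consist of the $J\subset I$ that are not strictly contained in a member of $\cB$. Then $q_J\gtrsim\eta P_J$ for all $J\in\mathcal T$; for $J\in\cB$, compare with the parent. By Lemma \ref{lem:energy} and \eqref{eqn:K3},
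\begin{equation}\label{eqn:good}
 \sum_{J\in\mathcal T}P_J^2\le C_1\eta^{-2}.
\end{equation}

\emph{Claim.} If $\eta$ is small enough, independently of $I$, then for every finite $\cB'\subset\cB$ there is a family $\mathcal C$ of subarcs of $I$ such that each member of $\cB'$ lies in a member of $\mathcal C$ and $\sum_{K\in\mathcal C}P_K^2\le\frac12$.

The claim implies the proposition. Indeed, the quantity
\[
 \Sigma_N=\sup_I\ p(I)^{-2}\sum_{n=0}^N\sum_{J\in\ch_n(I)}p(J)^2
\]
is finite by \eqref{eqn:K3}. Apply the claim to the members of $\cB$ of length at least $2^{-N}|I|$. Every $J$ in the sum belongs to $\mathcal T$ or lies in a member of $\mathcal C$, so \eqref{eqn:good} gives $\Sigma_N\le C_1\eta^{-2}+\Sigma_N/2$. Letting $N\to\infty$, we obtain \eqref{eqn:P}.

Suppose now that no such family $\mathcal C$ exists for some $\cB'$. In the rest of the proof, $J$ ranges over $\cB'$ and $K$ over the subarcs of $I$. By the max-flow min-cut theorem for a finite tree, there are numbers $t_J\ge0$ such that $t(K)=\sum_{J\subset K}t_J$ satisfies
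\[
 t(I)=\tfrac12,\qquad t(K)\le P_K^2\quad\text{for all }K .
\]
Let $R\ge1$ be an absolute constant with $P_K\le R$ for all $K$. Choose independent random variables $X_J\in\{0,1\}$ with $\bE X_J=t_J/(RP_J)\le1$, and put
\[
 Y(K)=R\sum_{J\subset K}P_JX_J,\qquad W=\sum_K\frac{Y(K)^2}{P_K}.
\]
Then $Y(K)$ has mean $t(K)$ and variance at most $R\sum_{J\subset K}t_JP_J$. Using $t(K)^2/P_K\le t(K)P_K$ and Lemma \ref{lem:rays}, we find that
\begin{equation}\label{eqn:W}
 \bE W\le\sum_Jt_J\sum_{K\supset J}\Big(P_K+R\frac{P_J}{P_K}\Big)\lesssim1 .
\end{equation}

Consider the random functions
\[
 F=1+\frac1\eta\sum_J\frac{X_Jq_J}{1-\langle b_w(\cdot),b_w(z_J)\rangle},\qquad f=\log F .
\]
Lemma \ref{lem:power}, applied in $H^2_d$, shows that $\|F^i\|_{\Mult(\cH)}\le Me^{\pi/2}$ and $|f'|\le e^{\pi/2}|(F^i)'|$. Hence \eqref{eqn:local}, \eqref{eqn:K3} and Lemma \ref{lem:gradient} give
\begin{equation}\label{eqn:treeenergy}
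 \sum_{K\ne I}P_K|f(z_K)-f(z_{\widehat K})|^2\lesssim\int_\bD|f'|^2p_w\,dA\lesssim1,
\end{equation}
uniformly in $\eta$ and in the values of the $X_J$. If $X_J=1$, then $\Re F(z_J)\ge1/\eta$, so $\Re f(z_J)\ge\log(1/\eta)$. On the other hand, $q_J<\eta P_J$ implies that $0\le f(w)\le Y(I)$. Telescoping along the chain from $I$ to $J$ and using \eqref{eqn:treeenergy}, we obtain
\begin{align*}
 Y(I)\log\frac1\eta&\le Y(I)f(w)+R\sum_JP_JX_J|f(z_J)-f(w)|\\
 &\le Y(I)^2+\sum_{K\ne I}Y(K)|f(z_K)-f(z_{\widehat K})|\lesssim W+W^{1/2}.
\end{align*}
Since $\bE Y(I)=\frac12$, \eqref{eqn:W} shows that $\log(1/\eta)$ is at most a constant depending only on $d$ and $M$. The claim therefore holds for all smaller $\eta$.
\end{proof}

\subsection{Reducing the dimension}
We turn to the construction of embeddings. The first step does not use the packing condition. It approximates the function $\cG\beta$ from \eqref{eqn:LP}.

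\begin{proposition}\label{prop:reduction}
For every $\varepsilon>0$ there is $N\in\bN$ with the following property. For each $\beta\in H^2(\ell^2)$, there is $g\in H^2(\bC^N)$ with $g(0)=0$ and
\[
 |\cG g-\cG\beta|\le\varepsilon\,\cG\beta\quad\text{on }\bD .
\]
\end{proposition}

\begin{proof}
Let $\gamma=\beta'$ and $\Pi(z,\xi)=2y(\xi)(1-z\overline\xi)^{-3}$. Since $\int\|\gamma\|^2y\,dA<\infty$, we have the reproducing formula $\gamma(z)=\int\Pi(z,\xi)\gamma(\xi)\,dA(\xi)$. Define
\[
 \Gamma(z)=\int_\bD|\Pi(z,\xi)|\,(1+d_\bD(z,\xi))\,\|\gamma(\xi)\|\,dA(\xi).
\]
Then $\|\gamma\|\le\Gamma$, and by subharmonicity,
\begin{equation}\label{eqn:localmax}
 \|\gamma(\xi)\|\le C_R\,\Gamma(z)\quad\text{if }d_\bD(z,\xi)\le R .
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{eqn:majorant}
 \int_\bD G(w,z)\Gamma(z)^2\,dA(z)\lesssim\cG\beta(w).
\end{equation}
Let $t(z,\xi)=y(z)y(\xi)|1-z\overline\xi|^{-2}$, so that $(1+d_\bD)^2\lesssim t^{-1/4}$. By the standard estimate \cite[Proposition 1.4.10]{Rudin80},
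\[
 y(z)^2\int_\bD|\Pi(z,\xi)|^2t(z,\xi)^{-7/4}dA(\xi)=4y(z)^{1/4}\int_\bD\frac{y(\xi)^{1/4}}{|1-z\overline\xi|^{5/2}}\,dA(\xi)\lesssim1 .
\]
The Cauchy--Schwarz inequality now gives
\[
 y(z)^2\Gamma(z)^2\lesssim\int_\bD t(z,\xi)^{3/2}\|\gamma(\xi)\|^2dA(\xi).
\]
So \eqref{eqn:majorant} follows from the inequality $\int G(w,z)t(z,\xi)^{3/2}d\lambda(z)\le2G(w,\xi)$. By M\"obius invariance, it is enough to check this for $\xi=0$. There it holds because $G(w,\cdot)$ is superharmonic and $y^{-1/2}dA$ is a rotation invariant measure of mass $2$.

\emph{Step 2.} Fix $n\in\bN$. We construct a slowly varying partition of unity. Let $\kappa(x)=\cos(\pi x/2)$ for $|x|\le1$ and $\kappa(x)=0$ otherwise. For $z=re^{2\pi i\vartheta}$, put $x=\frac1n\log_2\frac1{1-r}$. For $j=0,1,2$, let $\chi_{j,0}(z)=\kappa(x-j)$. For $j\ge3$, let $N_j=2^{(j-2)n}$ and
\[
 \chi_{j,l}(z)=\kappa(x-j)\sum_{l'\equiv l\bmod N_j}\kappa(N_j\vartheta-l')\qquad(0\le l<N_j).
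\]
Give the index $s=(j,l)$ one of four colors $c(s)$, according to the parities of $j$ and $l$. Then $\sum_s\chi_s^2=1$, and at each point at most one function of each color is non-zero. On the support of $\chi_{j,l}$, $j\ge3$, we have $2^{-3n}\le N_j(1-r)\le2^{-n}$. It follows that $y|\nabla\chi_s|\lesssim1/n$, and that the supports have hyperbolic diameter at most some $R=R(n)$.

\emph{Step 3.} Pick $z_s$ in the support of $\chi_s$, and let $E_s\subset\ell^2$ be the span of the first $N_0$ Taylor coefficients of $\gamma\circ\varphi_{z_s}$. By Cauchy's estimates on the hyperbolic disc of radius $R+1$ and by \eqref{eqn:localmax}, we can choose $N_0$, depending only on $n$, so that
\[
 \operatorname{dist}(\gamma(z),E_s)\le\Gamma(z)/n\quad\text{whenever }\chi_s(z)\ne0 .
\]
Write $\bC^{4N_0}$ as the orthogonal sum of four copies of $\bC^{N_0}$, one for each color. Let $V_s$ be a partial isometry on $\ell^2$ with initial space $E_s$ and range in the copy of color $c(s)$, and let $V(z)=\sum_s\chi_s(z)V_s$. Then $\|V(z)v\|^2=\sum_s\chi_s(z)^2\|V_sv\|^2$. Hence $\|V(z)\|\le1$ and
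\[
 0\le\|\gamma(z)\|^2-\|V(z)\gamma(z)\|^2\le\Gamma(z)^2/n^2 .
\]
Moreover, $\|V(z)-V(\xi)\|\lesssim d_\bD(z,\xi)/n$ by Step 2. Define a holomorphic map $g:\bD\to\bC^{4N_0}$ by $g(0)=0$ and
\[
 g'(z)=\int_\bD\Pi(z,\xi)V(\xi)\gamma(\xi)\,dA(\xi).
\]
Then $\|g'\|\le\Gamma$, and the reproducing formula gives $\|g'(z)-V(z)\gamma(z)\|\lesssim\Gamma(z)/n$. Altogether,
\[
 \big|\,\|g'\|^2-\|\gamma\|^2\big|\lesssim\Gamma^2/n
\]
with an absolute constant. By \eqref{eqn:majorant}, $|\cG g-\cG\beta|\lesssim\cG\beta/n$. In particular $\cG g(0)<\infty$, so $g\in H^2$. It remains to take $n$ large.
\end{proof}

\subsection{From the diagonal to the whole kernel}
It is convenient to work in the unbounded realization of the ball. By a \emph{Siegel form} we mean a function
\[
 v(z,w)=h(z)+\overline{h(w)}-\langle g(z),g(w)\rangle
\]
with $h:\bD\to\bC$ and $g:\bD\to\ell^2$ holomorphic and $v(z,z)>0$ for all $z$. Examples are $u$ and, more generally, $1-\langle b(z),b(w)\rangle$ for any holomorphic map $b$ into a ball. We have
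\begin{equation}\label{eqn:real}
 2\Re v(z,w)=v(z,z)+v(w,w)+\|g(z)-g(w)\|^2 .
\end{equation}
So $v(\cdot,w)$ has positive real part, and the Schwarz--Pick lemma gives
\begin{equation}\label{eqn:SP}
 y(z)|\partial_zv(z,w)|\le2|v(z,w)| .
\end{equation}
In particular, $|v(z,w)|$ changes by a bounded factor when $z$ and $w$ are moved by a bounded hyperbolic distance.

\begin{lemma}\label{lem:siegel}
Every Siegel form satisfies, with absolute constants,
\begin{align}
 y(z)|\partial_zv(z,w)|&\lesssim v(z,z)^{1/2}|v(z,w)|^{1/2},\label{eqn:S1}\\
 y(z)y(w)\Big|\ddb\frac1{v(z,w)}\Big|&\lesssim\frac{v(z,z)^{1/2}v(w,w)^{1/2}}{|v(z,w)|^2}.\label{eqn:S2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eqn:real}, $\|g(\xi)-g(z)\|^2\lesssim v(z,z)$ if $d_\bD(\xi,z)\le1$. So $y(z)\|g'(z)\|\lesssim v(z,z)^{1/2}$ by Cauchy's estimate. Now write
\[
 \partial_zv(z,w)=\partial_zv(z,\xi)\big|_{\xi=z}+\langle g'(z),g(z)-g(w)\rangle .
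\]
Using \eqref{eqn:SP} for the first term and \eqref{eqn:real} for both, we get \eqref{eqn:S1}. Then \eqref{eqn:S2} follows from the identity $\ddb(1/v)=\langle g'(z),g'(w)\rangle v^{-2}+2(\partial_zv)(\partial_{\overline w}v)v^{-3}$.
\end{proof}

\begin{lemma}\label{lem:offdiagonal}
Let $\cH$ be admissible and satisfy \eqref{eqn:P}. If $v_n$ are Siegel forms with $v_n(z,z)/p(z)\to1$ uniformly on $\bD$, then $v_n/u\to1$ uniformly on $\bD\times\bD$.
\end{lemma}

\begin{proof}
We may assume that $v_n(z,z)\le2p(z)$. For any sequence $(\xi_n)$ in $\bD$, the functions
\[
 (z,w)\mapsto p(\xi_n)^{-1}(v_n-u)(\varphi_{\xi_n}(z),\varphi_{\xi_n}(w))
\]
are holomorphic in $(z,\overline w)$, are locally uniformly bounded by \eqref{eqn:SP}, and tend to $0$ on the diagonal. By Montel's theorem and polarization, they tend to $0$ locally uniformly. Since $p(w)\le2|u(z,w)|$, it follows that $v_n/u\to1$ uniformly on $\{d_\bD(z,w)\le R\}$ for every $R$.

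Now let $z,w$ be arbitrary, let $K=K(z,w)$ and let $l\in\bN$. Put $z'=z$ if $1-|z|\ge2^{-l}|K|$. Otherwise, let $z'$ be the point of the segment $[0,z]$ with $1-|z'|=2^{-l}|K|$. Define $w'$ in the same way. Then $z',w'\in S_K$, and $d_\bD(z',w')$ is bounded in terms of $l$.

Let $v$ be $u$ or one of the $v_n$. By \eqref{eqn:S1}, the principal square root satisfies $y(\xi)|\partial_\xi\sqrt{v(\xi,\cdot)}|\lesssim p(\xi)^{1/2}$, and similarly in the second variable. We integrate over the segments $[z',z]$ and $[w',w]$ and use \eqref{eqn:decay} to obtain
\[
 \big|\sqrt{v(z,w)}-\sqrt{v(z',w')}\big|\lesssim\sum_{j\ge l}\theta^{j/4}p(K)^{1/2}\lesssim\theta^{l/4}p(K)^{1/2}.
\]
By \eqref{eqn:K1} and \eqref{eqn:K2}, $|u(z',w')|\lesssim p(K)\approx|u(z,w)|$. Applying the first paragraph at $(z',w')$, we conclude that
\[
 \limsup_{n\to\infty}\ \sup_{z,w}\frac{|\sqrt{v_n(z,w)}-\sqrt{u(z,w)}|}{|u(z,w)|^{1/2}}\lesssim\theta^{l/4}.
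\]
As $l$ is arbitrary, the lemma follows.
\end{proof}

The last step converts pointwise closeness of kernels into closeness in the order $\preceq$.

\begin{proposition}\label{prop:sufficiency}
If $\cH$ is admissible and satisfies \eqref{eqn:P} and \eqref{eqn:N}, then condition {\normalfont(i)} of Theorem \ref{T:main} holds.
\end{proposition}

\begin{proof}
By \eqref{eqn:decay}, $p(z)\to0$ as $|z|\to1$. So $\|\beta\|=1$ almost everywhere on $\bT$, and $p=\cG\beta$. Let $g\in H^2(\bC^N)$ be given by Proposition \ref{prop:reduction}, and let $h$ be holomorphic with $2\Re h=P[\|g\|^2]$ and $h(0)>0$. The corresponding Siegel form $v$ satisfies $v(z,z)=\cG g(z)$. Define
\[
 b=\frac1{h+h(0)}\big(h-h(0),\ \sqrt{2h(0)}\,g\big).
\]
Then $b(0)=0$, and direct computation gives
\[
 1-\langle b(z),b(w)\rangle=\frac{v(z,w)\,v(0,0)}{v(z,0)\,v(0,w)} .
\]
In particular, $b$ maps $\bD$ into $\bB_{N+1}$. Let $\eta\in(0,\frac12)$. Since $u(\cdot,0)=1$, Lemma \ref{lem:offdiagonal} shows that if the error in Proposition \ref{prop:reduction} is small enough, then
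\[
 E(z,w)=\frac1{1-\langle b(z),b(w)\rangle}-k(z,w)
\]
satisfies $|E|\le\eta|k|$ on $\bD\times\bD$. The constants below do not depend on $\eta$ or $N$.

Let $e=\ddb E$. Cauchy's estimate gives $y(z)y(w)|e(z,w)|\lesssim\eta|k(z,w)|$. A second bound follows from \eqref{eqn:S2}, applied to each of the two terms of $E$. Together they show that
\[
 y(z)y(w)\sqrt{p(z)p(w)}\,|e(z,w)|\lesssim\min\big(\eta\,p_w(z)^{1/2},\,p_w(z)\big)\le\eta^{2\tau}p_w(z)^{1-\tau},
\]
with $\tau$ as in Lemma \ref{lem:schur}. Applying that lemma to $|F|p^{1/2}y$, we obtain for every $F\in L^2(p\,dA)$ that
\begin{equation}\label{eqn:form}
 \iint|e(z,w)F(z)F(w)|\,p(z)p(w)\,dA(z)\,dA(w)\lesssim\eta^{2\tau}\int|F|^2p\,dA .
\end{equation}

Fix finitely many points $\xi_j\in\bD$ and scalars $c_j$. Let $A^2_p$ be the space of holomorphic functions in $L^2(p\,dA)$. By \eqref{eqn:N}, the functional $f'\mapsto\sum_jc_j(f(\xi_j)-f(0))$ on $A^2_p$ is represented by some $F\in A^2_p$ with
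\[
 \int|F|^2p\,dA\lesssim\sum_{i,j}c_i\overline{c_j}k(\xi_i,\xi_j).
\]
For fixed $w$, Lemma \ref{lem:siegel} bounds both $\partial_zE(z,w)$ and $e(z,w)$ by a multiple of $p(z)^{1/2}/y(z)$. These functions of $z$ thus belong to $A^2_p$, because $\int p^2d\lambda<\infty$. Since $E$ is Hermitian and vanishes if $z=0$ or $w=0$, we may apply the functional in each variable in turn, which gives
\[
 \sum_{i,j}c_i\overline{c_j}E(\xi_i,\xi_j)=\iint e(z,w)\overline{F(z)}F(w)\,p(z)p(w)\,dA(w)\,dA(z).
\]
By \eqref{eqn:form}, $-C\eta^{2\tau}k\preceq E\preceq C\eta^{2\tau}k$. Choosing $\eta$ small proves (i).
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{T:main}]
If (i) holds, then $\cH$ coincides as a set with the space whose kernel is $1/(1-\langle b(z),b(w)\rangle)$. By the Pick property of $H^2_d$, the multipliers of that space are exactly the functions $\psi\circ b$ with $\psi\in\Mult(H^2_d)$; see \cite[Proposition 4.1]{Hartz22}. This gives (ii), which clearly implies (iii). Lemma \ref{lem:inner} shows that (iii) implies (iv), and Proposition \ref{prop:necessity} shows that (iv) implies \eqref{eqn:P}. By Lemmas \ref{lem:schur} and \ref{lem:weight}, \eqref{eqn:P} is equivalent to each of (v) and (vi), and it implies \eqref{eqn:N}. Proposition \ref{prop:sufficiency} then yields (i).
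\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(a) The average of the $2^n$ numbers $\omega_J$, $J\in\ch_n(\bT)$, is $\omega(0)$. The sum of their squares is therefore at least $2^n\omega(0)^2$. So (vi) fails, and hence so do (iii) and (iv).

(b) We have $\omega=y^{a-s/2}(y/|1-z|^2)^{s/2}$. This is a concave increasing function of two positive superharmonic functions, so it is superharmonic. Moreover, $\omega_J\approx|J|^a|1-z_J|^{-s}$, where we take $1$ to be an endpoint of the dyadic arcs. If $1\notin\overline I$, then $\omega_I^{-2}\sum_{J\in\ch_n(I)}\omega_J^2\approx2^{n(1-2a)}$. If $1\in\overline I$, then this quantity is comparable to $2^{-2n(a-s)}\sum_{l=1}^{2^n}l^{-2s}$. Both are summable in $n$ if and only if $a>\max(\frac12,s)$.
\end{proof}

\begin{remark}
Condition (ii) is also equivalent to the existence of an algebraic isomorphism between $\Mult(\cH)$ and $\Mult(H^2_d|_V)$ for some $d\in\bN$ and $V\subset\bB_d$, which is the formulation of \cite{SS16}. One direction is contained in \cite[Proposition 4.1]{Hartz22}. For the other, the proof of \cite[Theorem 4.2]{Hartz22} produces a surjective $\Phi_b$ from such an isomorphism. That argument only uses that the multipliers of $\cH$ are holomorphic and not all constant.
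\end{remark}

\section{Unitarily invariant spaces}\label{sec:invariant}

In one variable, Theorem \ref{T:invariant} follows from what we have already proved.

\begin{proof}[Proof of Theorem \ref{T:invariant} (b)]
The space is admissible, since
\[
 1-(1-z\overline w)k(z,w)=\sum_{n\ge1}(a_{n-1}-a_n)(z\overline w)^n .
\]
As $p$ is radial, \eqref{eqn:decay} shows that \eqref{eqn:P} is equivalent to \eqref{eqn:index}. The proof of Theorem \ref{T:main} therefore applies once we know that \eqref{eqn:index} implies \eqref{eqn:N}.

Let $A_n=a_0+\dots+a_{n-1}$. Monotonicity of $(a_n)$ gives $A_n\approx1/p(1-\frac1n)$. By \eqref{eqn:index}, there is $l\in\bN$ with $A_{ln}\ge2A_n$ for all $n\ge1$. Hence $A_n\le A_{ln}-A_n\le l\,n\,a_n$, and
\[
 \|z^n\|^2=\frac1{a_n}\lesssim n\,p(1-\tfrac1n)\lesssim\int_\bD|nz^{n-1}|^2p\,dA .
\]
The monomials are orthogonal for both sides of \eqref{eqn:N}, so \eqref{eqn:N} follows.
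\end{proof}

In several variables, we compare zero sets. The product used below is of the type introduced by Shapiro and Shields \cite{SS62}. Testing against many points spread over a sphere is in the spirit of the proof in \cite{NRS82} that their condition is sharp.

\begin{proof}[Proof of Theorem \ref{T:invariant} (a)]
If $\cH=H^2_m$, then the identity map gives (ii), hence (iii). By Lemma \ref{lem:inner}, (iii) implies (iv). So let $b:\bB_m\to\bB_d$ be an inner map that induces a homomorphism of norm $M$. After composing with an automorphism, we have $b(0)=0$.

Write $1-1/k=\sum_{n\ge1}c_n\langle z,w\rangle^n$. Then $c_n\ge0$, $c_1>0$ and $\sum c_n=1$. The recursion $a_n=\sum_{j=1}^nc_ja_{n-j}$ shows that $0<a_n\le1$. Thus $\cH\subset H^2_m$, and $B=\sum_{j=1}^d\|b_j\|_{H^2_m}^2$ is finite. Let $\sigma$ be normalized surface measure on the sphere. A homogeneous polynomial $f$ of degree $n$ satisfies
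\[
 \|f\|^2_{H^2_m}=\binom{n+m-1}{n}\|f\|^2_{L^2(\sigma)}\ge n\|f\|^2_{L^2(\sigma)},
\]
because $m\ge2$. Since $b$ is inner, its homogeneous expansion $b=\sum_nb^{(n)}$ gives
\begin{equation}\label{eqn:mean}
 \int(1-\|b(r\zeta)\|^2)\,d\sigma(\zeta)=\sum_n(1-r^{2n})\|b^{(n)}\|^2_{L^2(\sigma)}\le B(1-r^2).
\end{equation}

For $r$ close to $1$, let $N=\lfloor1/(6B(1-r^2))\rfloor$ and $\Lambda(r)=\sum_na_nr^{2n}$. Choose $\xi_1,\dots,\xi_N$ independently and uniformly on the sphere of radius $r$, and let $x_j=b(\xi_j)$. The random vectors $k(\cdot,\xi_j)\in\cH$ have mean $1$ and squared norm $\Lambda(r)$. By \eqref{eqn:mean} and Markov's inequality, each of the inequalities
\[
 \sum_{j=1}^N(1-\|x_j\|^2)\le\frac12,\qquad\Big\|1-\frac1N\sum_{j=1}^Nk(\cdot,\xi_j)\Big\|^2\le\frac{3\Lambda(r)}N
\]
fails with probability at most $\frac13$. Fix points for which both hold. The function $\psi=\prod_j\langle\varphi_{x_j}(\cdot),x_j\rangle$ is a contractive multiplier of $H^2_d$. It vanishes at every $x_j$, and $\psi(0)=\prod_j\|x_j\|^2\ge\frac12$. Therefore
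\[
 \frac12\le\Big|\Big\langle\psi\circ b,\ 1-\frac1N\sum_{j=1}^Nk(\cdot,\xi_j)\Big\rangle\Big|\le M\Big(\frac{3\Lambda(r)}N\Big)^{1/2}.
\]
It follows that
\[
 \sum_{n\ge1}c_n\frac{1-r^{2n}}{1-r^2}=\frac1{(1-r^2)\Lambda(r)}
\]
stays bounded as $r\to1$, that is, $\sum nc_n<\infty$. Since $c_1>0$, the renewal theorem of Erd\H os, Feller and Pollard \cite{EFP49} gives $a_n\to1/\sum jc_j>0$. Hence $a_n\approx1$, and $\cH=H^2_m$ with equivalent norms.
\end{proof}

Proposition \ref{prop:necessity} holds for all admissible spaces, whereas we verified \eqref{eqn:N} only for the two families treated above. This leaves the following question.

\begin{question}
Does \eqref{eqn:P} imply \eqref{eqn:N} for every admissible space?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM00} J. Agler and J. E. \mcc, \emph{Complete Nevanlinna--Pick kernels}, J. Funct. Anal. \textbf{175} (2000), 111--124.

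\bibitem{Aleman93} A. Aleman, \emph{The multiplication operator on Hilbert spaces of analytic functions}, Habilitationsschrift, FernUniversit\"at Hagen, 1993.

\bibitem{AM19} A. Aleman and B. Malman, \emph{Hilbert spaces of analytic functions with a contractive backward shift}, J. Funct. Anal. \textbf{277} (2019), 157--199.

\bibitem{Assouad83} P. Assouad, \emph{Plongements lipschitziens dans $\mathbb R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{BEEH26} H. Bahajji-El Idrissi, O. El-Fallah, Y. Elmadani and A. Hanine, \emph{Superharmonically weighted Dirichlet spaces}, arXiv:2605.13787.

\bibitem{EEK19} O. El-Fallah, Y. Elmadani and K. Kellay, \emph{Kernel estimate and capacity in Dirichlet type spaces}, arXiv:1411.1036.

\bibitem{EFP49} P. Erd\H os, W. Feller and H. Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. \textbf{55} (1949), 201--204.

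\bibitem{Garnett07} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, 2007.

\bibitem{GK15} L.-A. Gottlieb and R. Krauthgamer, \emph{A nonlinear approach to dimension reduction}, arXiv:0907.5477.

\bibitem{Hartz17} M. Hartz, \emph{On the isomorphism problem for multiplier algebras of Nevanlinna--Pick spaces}, Canad. J. Math. \textbf{69} (2017), 54--106.

\bibitem{Hartz22} M. Hartz, \emph{Embedding dimension of the Dirichlet space}, New York J. Math. \textbf{28} (2022), 154--174; arXiv:2107.12941.

\bibitem{Lyons90} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. \textbf{18} (1990), 931--958.

\bibitem{Mironov24} M. Mironov, \emph{Hilbert function spaces and multiplier algebras of analytic discs}, M.Sc. thesis, Technion, 2024; arXiv:2410.10494.

\bibitem{NRS82} A. Nagel, W. Rudin and J. H. Shapiro, \emph{Tangential boundary behavior of functions in Dirichlet-type spaces}, Ann. of Math. (2) \textbf{116} (1982), 331--360.

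\bibitem{Richter91} S. Richter, \emph{A representation theorem for cyclic analytic two-isometries}, Trans. Amer. Math. Soc. \textbf{328} (1991), 325--349.

\bibitem{RS91} S. Richter and C. Sundberg, \emph{A formula for the local Dirichlet integral}, Michigan Math. J. \textbf{38} (1991), 355--379.

\bibitem{Rochberg17} R. Rochberg, \emph{Is the Dirichlet space a quotient of $DA_n$?}, Contemp. Math. \textbf{693} (2017), 301--307.

\bibitem{Rudin80} W. Rudin, \emph{Function theory in the unit ball of $\mathbb C^n$}, Springer, 1980.

\bibitem{SS16} G. Salomon and O. M. Shalit, \emph{The isomorphism problem for complete Pick algebras: a survey}, Oper. Theory Adv. Appl. \textbf{255}, Birkh\"auser, 2016, 167--198.

\bibitem{SS62} H. S. Shapiro and A. L. Shields, \emph{On the zeros of functions with finite Dirichlet integral and some related function spaces}, Math. Z. \textbf{80} (1962), 217--229.

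\bibitem{Shimorin02} S. Shimorin, \emph{Complete Nevanlinna--Pick property of Dirichlet-type spaces}, J. Funct. Anal. \textbf{191} (2002), 276--296.

\end{thebibliography}

\end{document}
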